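\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\mptncl}{\mathcal{S}^{\rm cl}}
\newcommand{\trans}{^\top}
\newcommand{\cc}{\operatorname{cc}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\be}{{\bf e}}

\title{On the inverse eigenvalue problem for proper interval graphs and chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inverse eigenvalue problem of a graph $G$ asks for the spectra of the real symmetric matrices whose off-diagonal nonzero entries are given by the edges of $G$. We solve this problem for all proper interval graphs, and in particular for all clique-path graphs. A spectrum is realizable precisely when its multiplicities are majorized by a partition that is read off from the maximal cliques. We also prove that a connected chordal graph with $h$ maximal cliques realizes every spectrum with at least $h+1$ distinct elements. The bound $h+1$ is best possible for every block graph and every connected interval graph.
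\end{abstract}

\noindent{\bf Keywords:} Symmetric matrix; Inverse eigenvalue problem; Proper interval graph; Chordal graph; Block graph
\medskip

\noindent{\bf AMS subject classifications:} 05C50, 15A18, 15B57, 65F18.

\section{Introduction}

For a simple graph $G$ on $n$ vertices, let $\calS(G)$ consist of the real symmetric $n\times n$ matrices whose $(i,j)$-entry, $i\ne j$, is nonzero exactly when $i$ and $j$ are adjacent. The diagonal is arbitrary. A multiset of $n$ real numbers is \emph{realizable} for $G$ if it is the spectrum of a matrix in $\calS(G)$. The inverse eigenvalue problem of $G$ (IEP-$G$) is to describe the realizable multisets.

Complete answers are rare. They are known for paths, cycles and complete graphs (see \cite{HLS}), for linear trees \cite{JW}, and for graphs of order at most five \cite{minors}. Already for trees, the eigenvalues may have to satisfy nonlinear relations \cite{fails}. Lin, Oblak and \v{S}migoc \cite[Theorem~4.8]{LOS} showed that a block graph with $h$ blocks realizes every spectrum that has at least $h+1$ distinct elements and whose multiplicities satisfy a covering condition involving the sizes of the blocks. This solved the IEP-$G$ for clique-path graphs in which at most one interior clique has more than two vertices. They left open even the multiplicity list $\{3,1,1,1,1\}$ for the clique-path graph $KP(2,3,3,2)$. Later work has settled cases on six vertices \cite{liberation}, given sufficient conditions for graphs formed from a clique and a set of twins \cite{DJ}, and shown that any four numbers are the distinct eigenvalues of some matrix of a given connected threshold graph of order at least four \cite{BFP}.

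This paper presents two constructions. Section~\ref{sec:interval} inserts all copies of the smallest eigenvalue at once by means of a Cholesky factorization. The outcome is Theorem~\ref{thm:interval}, a complete solution of the IEP-$G$ for proper interval graphs.

Section~\ref{sec:color} gives a condition under which a diagonal matrix can be perturbed to a cospectral matrix of a prescribed chordal graph. Section~\ref{sec:chordal} shows that the diagonal can be arranged to meet this condition whenever there are more distinct eigenvalues than maximal cliques (Theorem~\ref{thm:chordal}).

In Section~\ref{sec:block} we specialize to block graphs. The covering condition of \cite{LOS} can be dropped altogether, and the IEP-$G$ is solved for every clique-path graph.

\subsection{Preliminaries}

We write $\lambda^{(m)}$ for $m$ copies of $\lambda$, and $[a,b]$ for an interval of integers. The space $\mptncl(G)$ is the closure of $\calS(G)$. A multiplicity list is \emph{spectrally arbitrary} for $G$ if every multiset with these multiplicities, in any order, is realizable. The least number of cliques that cover all edges of $G$ is denoted by $\cc(G)$.

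Both constructions produce a real analytic family of cospectral matrices in $\mptncl(G)$, parametrized by an open ball. A product of analytic functions that do not vanish identically on a ball does not vanish identically. Hence the family meets $\calS(G)$ as soon as no single edge entry vanishes identically, and we may examine one edge at a time.

Besides Hall's marriage theorem, we need the following results.

\begin{theorem}\label{thm:GR}{\rm (Gale--Ryser, see \cite{Ryser})}
Let $m_1\ge\dots\ge m_q$ and $\ell_1,\dots,\ell_c$ be positive integers with the same sum. A $(0,1)$-matrix with row sums $m_i$ and column sums $\ell_j$ exists if and only if $\sum_{i=1}^k m_i\le\sum_{j=1}^c\min(k,\ell_j)$ for $k=1,\dots,q$.
\end{theorem}

\begin{theorem}\label{thm:tree}{\rm \cite{Gavril}}
The maximal cliques $C_t$ of a chordal graph can be indexed by the nodes $t$ of a tree $T$ so that $\{t: v\in C_t\}$ is a subtree for every vertex $v$.
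\end{theorem}

\begin{theorem}\label{thm:psd}{\rm \cite{Booth}}
If $G$ is connected and chordal, then every positive semidefinite matrix in $\calS(G)$ has rank at least $\cc(G)$.
\end{theorem}

\section{Proper interval graphs}\label{sec:interval}

A graph is a \emph{proper interval graph} if and only if its vertices can be labeled $1,\dots,n$ so that $[i,j]$ is a clique for every edge $\{i,j\}$ with $i<j$ \cite{LO}. We fix such a labeling and do not assume connectivity. Let $f(i)$ be the largest vertex equal or adjacent to $i$. Then $f$ is nondecreasing, and $i<j$ are adjacent exactly when $j\le f(i)$.

The maximal cliques with at least two vertices are intervals $[\alpha_t,\beta_t]$, where $\alpha_1<\dots<\alpha_h$ and $\beta_1<\dots<\beta_h$. Note that $f(\alpha_t)=\beta_t$, that $\alpha_t$ is the smallest neighbor of $\beta_t$, and that $f(i)$ is one of the $\beta_t$ whenever $f(i)>i$.

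\begin{definition}
The edges $\{\alpha_t,\beta_t\}$ are the \emph{corners} of $G$. The spanning subgraph formed by the corners is a disjoint union of $n-h$ increasing paths, possibly single vertices, which we call the \emph{chains} of $G$. Their orders are denoted by $\ell_1,\dots,\ell_{n-h}$.
\end{definition}

The first lemma extends the bound obtained from a unique shortest path in \cite[Theorem~3.2]{Ahmadi}.

\begin{lemma}\label{lem:necessary}
If $A\in\calS(G)$, then the multiplicities of any $k\ge1$ distinct eigenvalues of $A$ add up to at most $\sum_j\min(k,\ell_j)$.
\end{lemma}

\begin{proof}
Let $p$ be the monic polynomial of degree $k$ that has these eigenvalues as roots. The sum of their multiplicities is the nullity of $p(A)$.

Call $k+1$ consecutive vertices $i_0<\dots<i_k$ of a chain a \emph{segment}. Consider a walk $w_0,\dots,w_r$ with $r\le k$, in which a step may also stay at the same vertex. For $s<r$, the inequality $w_s\le i_s$ implies $w_{s+1}\le i_{s+1}$, and $w_s<i_s$ implies $w_{s+1}<i_{s+1}$. So the segment itself is the only such walk with $w_0\le i_0$ and $w_r\ge i_k$. It follows that $p(A)_{i_0i_k}\ne0$ and that $p(A)_{i_0j}=0$ for $j>i_k$.

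List the segments in increasing order of their first vertices. Their last vertices then increase as well. The submatrix of $p(A)$ with the first vertices as rows and the last vertices as columns is therefore triangular with nonzero diagonal. Its order is $\sum_j\max(\ell_j-k,0)=n-\sum_j\min(k,\ell_j)$, which gives the bound.
\end{proof}

For the converse we start from the Cholesky LR step $UU\trans\mapsto U\trans U$. It is classical that steps of this kind preserve the spectrum and staircase zero patterns; see \cite{AG}. We modify the step by giving the factor additional rows.

\begin{lemma}\label{lem:sufficient}
Suppose the elements of a multiset $\sigma$ of $n$ real numbers can be placed on the vertices of $G$ so that no number is repeated on a chain. Then $\sigma$ is realizable for $G$.
\end{lemma}

\begin{proof}
We use induction on $n$. After a shift, the smallest element of $\sigma$ is $0$. Let $S$ be the set of first vertices of the chains that carry $0$, and let $W=V(G)\setminus S$. Then $|S|$ is the multiplicity of $0$, and every $\beta_t$ lies in $W$. If $W$ is empty, then $G$ has no edges and the zero matrix will do.

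Otherwise, let $G'$ be the graph on $W$ that is the union of the cliques $[\alpha_t,\beta_t]\cap W$ with $\alpha_t\notin S$. With the inherited order, $G'$ is a proper interval graph whose corners are the corners of $G$ that avoid $S$. Thus its chains arise from those of $G$ by deleting $S$. Let $f'\le f$ be the function associated with $G'$. By induction, the positive elements of $\sigma$ form the spectrum of some $B\in\calS(G')$. Write $B=UU\trans$, where $U$ is upper triangular with positive diagonal, and put $M=U\trans U$.

Call a matrix indexed by $W$ \emph{$f$-bounded} if its $(i,k)$-entry is zero whenever $k>f(i)$, and similarly for $f'$. Since $f$ and $f'$ are nondecreasing, these properties survive multiplication by a lower triangular matrix on either side. Hence $U=B(U\trans)^{-1}$ and $M$ are $f'$-bounded.

Let $Y$ range over a small ball about zero in the space of $S\times W$ matrices with $Y_{sk}=0$ unless $s<k\le f(s)$. The matrix $Y\trans Y$ is $f$-bounded. Take the Cholesky factorization
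\[
M-Y\trans Y=R\trans R ,
\]
where $R$ is upper triangular with positive diagonal. The factor $R$ is analytic in $Y$ and equals $U$ at $Y=O$. It is $f$-bounded because
\begin{equation}\label{eq:R}
R=(R\trans)^{-1}(M-Y\trans Y).
\end{equation}

Let $X$ be the $V(G)\times W$ matrix whose $i$th row $\bx_i$ is taken from $R$ if $i\in W$ and from $Y$ if $i\in S$. Set $A=(a_{ij})=XX\trans$. As $X\trans X=M$ is cospectral with $B$, the spectrum of $A$ is $\sigma$. As $\bx_i$ is supported on $[i,f(i)]$, we have $A\in\mptncl(G)$. It remains to find, for each edge $\{i,j\}$ with $i<j$, some $Y$ with $a_{ij}\ne0$. Below, $\epsilon>0$ is small and unspecified rows of $Y$ are zero.

\emph{Case 1: $i,j\in W$.} If $\{i,j\}$ is an edge of $G'$, take $Y=O$, so that $a_{ij}=B_{ij}\neq0$. Otherwise $j>f'(i)$, and a maximal clique of $G$ containing $i$ and $j$ starts at some $s\in S$. Then $s<i<j\le f(s)$, and we take $\bx_s=\epsilon(\be_i+\be_j)$. Among the entries of $M-Y\trans Y$ in positions $(l,k)$ with $l\le i$ and $k\ge j$, the only nonzero one is $-\epsilon^2$ in position $(i,j)$. By \eqref{eq:R}, $R_{ij}=-\epsilon^2/R_{ii}$ and $R_{ik}=0$ for $k>j$. Hence $a_{ij}=R_{ij}R_{jj}\ne0$.

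\emph{Case 2: $i\in W$, $j\in S$.} The vertex $k=f(i)$ lies in $W$, so $j<k\le f(j)$. Case 1 provides a matrix $Y$ with $0\ne a_{ik}=R_{ik}R_{kk}$, and its $j$th row is zero. Replace this row by $\delta\be_k$. For small $\delta\neq 0$ we still have $R_{ik}\ne0$, and $a_{ij}=\delta R_{ik}$.

\emph{Case 3: $i\in S$, $j\in W$.} Taking $\bx_i=\epsilon\be_j$ gives $a_{ij}=\epsilon R_{jj}$.

\emph{Case 4: $i,j\in S$.} Again $k=f(i)\in W$ and $j<k\le f(j)$. Taking $\bx_i=\bx_j=\epsilon\be_k$ gives $a_{ij}=\epsilon^2$.
\end{proof}

\begin{theorem}\label{thm:interval}
Let $G$ be a proper interval graph on $n$ vertices whose chains have orders $\ell_1,\dots,\ell_c$. Let $\sigma$ be a multiset of $n$ real numbers with multiplicities $m_1\ge\dots\ge m_q$. Then $\sigma$ is realizable for $G$ if and only if
\[
m_1+\dots+m_k\le\sum_{j=1}^c\min(k,\ell_j)\qquad\text{for }k=1,\dots,q .
\]
Equivalently, $\sigma$ is a union of $c$ sets of distinct numbers of sizes $\ell_1,\dots,\ell_c$.
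\end{theorem}

\begin{proof}
The two conditions are equivalent by Theorem~\ref{thm:GR}. The first is necessary by Lemma~\ref{lem:necessary}, and the second is sufficient by Lemma~\ref{lem:sufficient}.
\end{proof}

\begin{corollary}
Every multiplicity list that occurs for a proper interval graph $G$ is spectrally arbitrary. The least number of distinct eigenvalues of a matrix in $\calS(G)$ is the order of a longest chain.
\end{corollary}

\begin{example}
Let $G$ have maximal cliques $[1,3]$, $[2,4]$, $[4,6]$ and $[5,7]$. Its chains are $\{1,3\}$, $\{2,4,6\}$ and $\{5,7\}$. So a multiset of seven numbers is realizable exactly when $m_1\le3$ and $m_1+m_2\le 6$.

For the $k$th power of a path on more than $k$ vertices, the chains are the residue classes modulo $k$, and the condition reduces to $m_1\le k$.
\end{example}

\section{Rooted colorings}\label{sec:color}

In this section we perturb a diagonal matrix with the implicit function theorem. This approach goes back to \cite{MS} for distinct eigenvalues, and it underlies the strong spectral property \cite{SSP} and the clique-appending theorem of \cite{LOS}. We do not use the strong spectral property. Instead, each eigenvalue is given its own order of Gaussian elimination, chosen so that there is no fill-in (compare \cite{Rose}).

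A \emph{tree model} consists of a tree $T$, a finite set $V$ of \emph{vertices}, and a nonempty subtree $T_v$ for each $v\in V$. The elements of $T$ are called \emph{nodes}, and the \emph{bag} of a node $t$ is $C_t=\{v:t\in T_v\}$. Two vertices are adjacent if they share a bag. We write $d(v,t)$ for the distance in $T$ from $T_v$ to $t$.

Suppose that $u$ and $v$ are adjacent. By following the path from a common node of $T_u$ and $T_v$ to $t$, we obtain:
\begin{itemize}
\item[$(*)$] If $d(v,t)\le d(u,t)$, then $T_v$ contains the node of $T_u$ nearest to $t$. If the inequality is strict, then $T_v$ also contains the next node toward $t$.
\end{itemize}

\begin{definition}
Fix a set of real numbers, called \emph{colors}, and a \emph{root} $\rho(\lambda)\in T$ for each color $\lambda$. Assume that they include distinct colors $\lambda_t$, $t\in T$, with $\rho(\lambda_t)=t$. Given a coloring $\kappa$ of $V$, we draw an \emph{arc} $u\to v$ if $u$ and $v$ are adjacent and
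\[
d\bigl(v,\rho(\kappa(u))\bigr)<d\bigl(u,\rho(\kappa(u))\bigr).
\]
The coloring is \emph{good} if (C1) holds and (C2) and (C3) hold at every node $t$:
\begin{itemize}
\item[(C1)] the arcs form no directed cycle;
\item[(C2)] some $p\in C_t$ has color $\lambda_t$ and receives no arc from $C_t$;
\item[(C3)] some $s\in C_t$ has a color other than $\lambda_t$ and sends no arc into $C_t$.
\end{itemize}
\end{definition}

Observe that a vertex of color $\lambda_t$ in $C_t$ sends no arcs at all.

\begin{lemma}\label{lem:analytic}
Let $G$ be the graph of a tree model, and let $\kappa$ be a good coloring. Then the multiset $\{\kappa(v):v\in V\}$ is realizable for $G$.
\end{lemma}

\begin{proof}
For each color $\lambda$, choose a linear order $\prec_\lambda$ on $V$ that lists the vertices by decreasing $d(\cdot,\rho(\lambda))$, with the vertices of color $\lambda$ last among those at equal distance. By $(*)$, the later neighbors of any vertex form a clique.

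Let $D$ be the diagonal matrix with entries $\kappa(v)$. For $A=(a_{uv})\in\mptncl(G)$ near $D$ and $u\preceq_\lambda v$, define recursively
\begin{equation}\label{eq:b}
b^\lambda_{uv}=a_{uv}-\lambda\delta_{uv}-\sum_{w\prec_\lambda u,\ \kappa(w)\ne\lambda}\frac{b^\lambda_{wu}\,b^\lambda_{wv}}{b^\lambda_{ww}},
\end{equation}
where $\delta_{uv}$ is the Kronecker delta. At $D$ these functions equal the entries of $D-\lambda I$. So the denominators are nonzero near $D$, the functions are analytic, and $b^\lambda_{uv}$ has the same differential at $D$ as $a_{uv}$. Since later neighbors form cliques, induction shows that $b^\lambda_{uv}=0$ for distinct nonadjacent $u,v$.

Consider the system
\begin{equation}\label{eq:system}
b^{\kappa(u)}_{uv}=0\quad\text{whenever $v=u$, or $v$ is adjacent to $u$ and $u\prec_{\kappa(u)}v$.}
\end{equation}
If $A$ satisfies \eqref{eq:system}, then \eqref{eq:b} gives, for each color $\lambda$,
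\[
A-\lambda I=\sum_{\kappa(w)\ne\lambda}\by_w\by_w\trans/b^\lambda_{ww},
\]
where $\by_w$ has entry $b^\lambda_{wv}$ at $v\succeq_\lambda w$ and is zero elsewhere. Thus $\lambda$ has multiplicity at least $|\kappa^{-1}(\lambda)|$. These numbers add up to $|V|$, so $A$ is cospectral with $D$.

An edge whose ends have the same color contributes exactly one equation to \eqref{eq:system}. If the ends have different colors, then $u\prec_{\kappa(u)}v$ is equivalent to $u\to v$, so the edge contributes at most one equation by (C1). Call an edge \emph{free} if it contributes none, that is, if its ends have different colors and there is no arc between them.

The differentials at $D$ of the equations \eqref{eq:system} are therefore distinct coordinates on $\mptncl(G)$, namely all but those of the free edges. By the analytic implicit function theorem, the solutions near $D$ form an analytic family $A(\bx)$, where $\bx=(x_{uv})$ lists the entries on the free edges and $A({\bf 0})=D$.

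We must show that no edge entry vanishes identically. Let $\{u,v\}$ be an edge that is not free, named so that $u\prec_\lambda v$ for $\lambda=\kappa(u)$. Its equation reads
\begin{equation}\label{eq:entry}
a_{uv}=\sum_{w\prec_\lambda u,\ \kappa(w)\ne\lambda}b^\lambda_{wu}b^\lambda_{wv}/b^\lambda_{ww}.
\end{equation}
Hence all such entries are $O(\|\bx\|^2)$. If $\{w,u\}$ is free, then $\kappa(w)\neq\lambda$ and $w\prec_\lambda u$. It follows that
\begin{equation}\label{eq:quad}
a_{uv}=\sum_{w}\frac{x_{wu}x_{wv}}{\kappa(w)-\lambda}+O(\|\bx\|^3),
\end{equation}
where $w$ ranges over the vertices joined by free edges to both $u$ and $v$. If there is such a vertex, then $a_{uv}$ does not vanish identically.

Suppose there is none. Choose a bag $C_t$ containing $u$ and $v$, and take $p$ and $s$ from (C2) and (C3). Then $p$ is joined by free edges to all vertices of $C_t$ with color other than $\lambda_t$, and $s$ is joined by free edges to all vertices of $C_t$ with color $\lambda_t$. So exactly one of $u,v$ has color $\lambda_t$. Since $u\to v$, it is $v$. The vertices $u,p,s,v$ are distinct because $\{u,v\}$ is not free. The edge $\{u,s\}$ is not free, since $\{s,v\}$ is. As $s$ sends no arc to $u$, either $\kappa(s)=\lambda$ or $u\prec_\lambda s$.

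Now set all variables other than $x_{up}$, $x_{ps}$ and $x_{sv}$ equal to zero. Consider the subspace of matrices whose off-diagonal entries vanish outside the principal submatrix on $\{u,p,s,v\}$. On this subspace the equations for the remaining edges hold automatically, so the implicit function theorem yields a solution inside it. By uniqueness, this solution is $A(\bx)$.

Among the four vertices, only $p$ both precedes $u$ in $\prec_\lambda$ and has a color other than $\lambda$. Therefore \eqref{eq:b} and \eqref{eq:entry} give
\[
a_{uv}=\frac{x_{up}\,a_{pv}}{a_{pp}-\lambda}.
\]
By \eqref{eq:quad}, applied to the edge $\{p,v\}$, the entry $a_{pv}$ contains the term $x_{ps}x_{sv}/(\kappa(s)-\lambda_t)$. Hence $a_{uv}$ does not vanish identically.
\end{proof}

\section{Chordal graphs}\label{sec:chordal}

We construct good colorings by repeatedly contracting a set of vertices. To make the induction work, we allow bags that have already shrunk to a single vertex.

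Root the tree $T$ at a node $r$. Colors other than the $\lambda_t$ are called \emph{neutral}, and their root is $r$. For a set $Q$ of nodes, write $C(Q)=\bigcup_{t\in Q}C_t$.

\begin{lemma}\label{lem:coloring}
Consider a tree model in which the bags of adjacent nodes intersect. Let $P$ be a set of nodes and $\Sigma$ a multiset of colors with $|V|=|P|+|\Sigma|$. Assume the following.
\begin{itemize}
\item[\rm(H1)] $|C(Q)|\ge|Q|+1$ for every nonempty $Q\subseteq P$, and $|C_t|=1$ for $t\notin P$.
\item[\rm(H2)] $\Sigma$ contains a neutral color.
\item[\rm(H3)] If $t\in P$ and $\lambda_{t'}\in\Sigma$ for some descendant $t'$ of $t$, then $\lambda_t\in\Sigma$.
\end{itemize}
Then $V$ can be colored with exactly the multiset $\Sigma\cup\{\lambda_t:t\in P\}$ so that {\rm(C1)} holds, {\rm(C2)} holds at every $t\in P$, and {\rm(C3)} holds at every $t\in T$.
\end{lemma}

\begin{proof}
We argue by induction on $|V|$. Note that along a path of nodes outside $P$, all bags consist of the same single vertex.

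\medskip\noindent\emph{Case 1: no $t\in P$ has $\lambda_t\in\Sigma$.}
Fix $x\in C_r$. Consider the colorings with the required multiset in which $x$ is neutral and, for each $t\in P$, the unique vertex $p_t$ of color $\lambda_t$ lies in $C_t$. They exist by (H1), (H2) and Hall's theorem. Choose one that minimizes $\sum_v d(v,\rho(\kappa(v)))$.

Neither $x$ nor any $p_t$ sends an arc. So if there were a directed cycle, we could move each color one step along it and decrease the sum. Likewise, if $u\in C_t$ and $u\to p_t$, we could exchange the colors of $u$ and $p_t$. This proves (C1) and (C2).

For $t\in P$, a sink of the digraph induced on the nonempty set $C_t\setminus\{p_t\}$ verifies (C3). For $t\notin P$, condition (C3) says only that the single vertex of $C_t$ does not have color $\lambda_t$. This is clear if $\lambda_t\notin\Sigma$. If $\lambda_t\in\Sigma$, then no ancestor of $t$ is in $P$ by (H3), so $C_t=\{x\}$, and $x$ is neutral.

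\medskip\noindent\emph{Case 2: some $z\in P$ has $\lambda_z\in\Sigma$.}
Choose such a node $z$ as far from $r$ as possible. Suppose $t\ne z$ is a descendant of $z$ with $\lambda_t\in\Sigma$. By (H3) and the choice of $z$, the path from $t$ to $z$ meets $P$ only in $z$. The other bags on this path thus consist of one and the same vertex of $C_z$, which we call the \emph{source} of $\lambda_t$. By $(*)$, any other vertex of $C_z$, if colored $\lambda_t$, sends an arc only to the source.

List $C_z$ as $v_1,\dots,v_b$ with the sources first. List, with multiplicity, the elements of $\Sigma$ of the form $\lambda_t$ with $t$ equal to $z$ or a descendant of $z$, as $\mu_1,\dots,\mu_N$. Put the copies of $\lambda_z$ first and sort the rest by the index of their source. Since $\mu_1=\lambda_z$,
\begin{equation}\label{eq:source}
\text{if $\mu_i\ne\lambda_z$, then the source of $\mu_i$ is one of $v_1,\dots,v_{i-1}$.}
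\end{equation}

\emph{The set to be contracted.} For $1\le j\le b$ and $Q\subseteq P$, put
\[
g_j(Q)=|\{v_1,\dots,v_j\}\cup C(Q)|-|Q|-1,\qquad \tau_j=\min_{Q\subseteq P}g_j(Q).
\]
We have $\tau_1=0$ by (H1), and $\tau_j\le\tau_{j+1}\le\tau_j+1$. Let $j$ be the largest index with $\tau_j\le N$, and write $\tau=\tau_j$, $g=g_j$ and $L=\{v_1,\dots,v_j\}$. Choose $Q\subseteq P$ of largest size with $g(Q)=\tau$, and set $K=L\cup C(Q)$. Then $|K|=|Q|+\tau+1$, and the following hold.
\begin{itemize}
\item[(i)] Either $\tau=N$ or $z\in Q$. Indeed, if $\tau<N$, then $L=C_z$, and $z\notin Q$ would give $g(Q\cup\{z\})<\tau$. In particular, $|K|\ge2$.
\item[(ii)] Every nonempty $Q'\subseteq P\setminus Q$ satisfies $|C(Q')\setminus K|\ge|Q'|+1$, because $g(Q\cup Q')>g(Q)$.
\item[(iii)] The set $K$ induces a connected graph. Otherwise some nonempty $Q'\subseteq Q$ has $C(Q')$ disjoint from $L\cup C(Q\setminus Q')$, and then $g(Q\setminus Q')<\tau$ by (H1).
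\end{itemize}

Replace $K$ by a single vertex $\omega$ with $T_\omega=\bigcup_{v\in K}T_v$, which is a subtree by (iii). Put $P'=P\setminus Q$, and obtain $\Sigma'$ from $\Sigma$ by removing $\mu_1,\dots,\mu_\tau$. The new model has $|P'|+|\Sigma'|<|V|$ vertices, and the bags of adjacent nodes still intersect.

Condition (H1) follows from (ii), since the bags of the nodes in $Q$ become $\{\omega\}$. Condition (H2) is unaffected. The only node $t\in P$ for which copies of $\lambda_t$ can have been removed is $z$. If $z\in P'$, then all of $\mu_1,\dots,\mu_N$ were removed, by (i). So (H3) holds as well. Let $\kappa'$ be a coloring of the new model given by induction.

\emph{Lifting the coloring.} Order $K$ linearly, starting with $v_1,\dots,v_j$. Among the vertices of $K$ nearest to $\rho(\kappa'(\omega))$, let $e$ be the last.

Consider the family consisting of the sets $C_t\setminus\{e\}$, $t\in Q$, and $\tau$ copies of $L\setminus\{e\}$. It satisfies Hall's condition, by (H1) for subfamilies without a copy of $L\setminus\{e\}$ and by the inequality $g\ge\tau$ for the others. It has $|K|-1$ members, so any system of distinct representatives exhausts $K\setminus\{e\}$. Denote the representatives by $p_t$, $t\in Q$, and by $u_1,\dots,u_\tau\in L$, the latter in increasing order. Choose the system so that the sum of the positions of $u_1,\dots,u_\tau$ is least. Define
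\[
\kappa(e)=\kappa'(\omega),\qquad\kappa(p_t)=\lambda_t,\qquad\kappa(u_i)=\mu_i,
\]
and let $\kappa=\kappa'$ outside $K$. This uses the required multiset of colors.

The vertex $u_i$ has position at least $i$. So by \eqref{eq:source}, if $\mu_i\ne\lambda_z$, then the source of $\mu_i$ strictly precedes $u_i$. Together with the choice of $e$, this gives:
\begin{itemize}
\item[(A)] Every arc starting in $K\setminus\{e\}$ goes from some $u_i$ to an earlier vertex of $L$. No arc goes from $e$ into $K$.
\item[(B)] Every arc with an end outside $K$ becomes an arc of $\kappa'$ when $K$ is contracted.
\end{itemize}
For (B), note that $d(\omega,t)=\min_{v\in K}d(v,t)$ for every node $t$, and that an arc leaving $K$ starts at $e$, which attains this minimum for $t=\rho(\kappa(e))$.

\emph{Verification of {\rm(C1)}.} By (A), no directed cycle lies inside $K$. By (B), any other directed cycle would give a closed directed walk for $\kappa'$.

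\emph{Verification of {\rm(C2)}.} Let $t\in Q$. By (A), an arc from $C_t$ to $p_t$ would start at some $u_i$, with $p_t$ an earlier vertex of $L$. Exchanging these two representatives would decrease the sum of positions. So $p_t$ verifies (C2).

Let $t\in P'$, and let $p$ verify (C2) for $\kappa'$. If $p\ne\omega$, then $p$ also works for $\kappa$, by (B). If $p=\omega$, then $\kappa(e)=\lambda_t$ and $e$ is the last vertex of $C_t\cap K$. By (A) and (B), it receives no arc from $C_t$.

\emph{Verification of {\rm(C3)}.} Let $t\in T$, and let $s$ verify (C3) for $\kappa'$. If $s\ne\omega$, then $s$ also works for $\kappa$, by (B). Assume $s=\omega$. Then $\kappa(e)\ne\lambda_t$, and by (B) no arc goes from $K$ to $C_t\setminus K$. It suffices to find a vertex of $C_t\cap K$ that has a color other than $\lambda_t$ and sends no arc into $C_t\cap K$.
\begin{itemize}
\item Suppose $t\notin P$. The single vertex of $C_t$ could have color $\lambda_t$ only by being some $u_i$ with $\mu_i=\lambda_t$. It would then be the source of $\mu_i$, which strictly precedes $u_i$. This is impossible.
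\item Suppose $t\in P\setminus\{z\}$. Then no $\mu_i$ equals $\lambda_t$. If $t\notin Q$, take the first vertex of $C_t\cap K$. If $t\in Q$, take the first vertex of $C_t\setminus\{p_t\}$. It works by (A) and, in the second case, by (C2).
\item Suppose $t=z$. The inequalities $g(\emptyset)\ge\tau$ and $g(\{z\})\ge\tau$ give $|L|\ge\tau+1$ and $|C_z|\ge\tau+2$. So $C_z\cap K$ has a vertex different from $u_1,\dots,u_\tau$ and, if $z\in Q$, also from $p_z$. This vertex is $e$ or some $p_{t'}$ with $t'\ne z$. Its color is not $\lambda_z$, and it sends no arc into $K$ by (A).\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:chordal}
Let $G$ be a connected chordal graph with $n\ge2$ vertices and $h$ maximal cliques. Then every multiset $\sigma$ of $n$ real numbers with at least $h+1$ distinct elements is realizable for $G$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:tree} gives a tree model of $G$ whose bags are the maximal cliques. Bags of adjacent nodes intersect because $G$ is connected.

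Root $T$ anywhere. Assign $h$ distinct elements $\lambda_t$ of $\sigma$ to the nodes so that multiplicities do not increase from parent to child, and declare the other values neutral. Put $P=T$, and obtain $\Sigma$ from $\sigma$ by removing one copy of each $\lambda_t$. Then (H2) and (H3) hold.

To check (H1), fix $t_0\in Q$. For each $t\ne t_0$, maximality gives a vertex of $C_t$ that is missing from the next bag toward $t_0$. Since $t$ is the node of its subtree nearest to $t_0$, these vertices are distinct and lie outside $C_{t_0}$. As $|C_{t_0}|\ge2$, we get $|C(Q)|\ge|Q|+1$.

Lemma~\ref{lem:coloring} now gives a good coloring with multiset $\sigma$, and Lemma~\ref{lem:analytic} completes the proof.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $G$ be as in Theorem~\ref{thm:chordal}, and suppose that each maximal clique has an edge lying in no other maximal clique. For $1\le q\le n$, all multisets of size $n$ with exactly $q$ distinct elements are realizable for $G$ if and only if $q\ge h+1$.
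\end{corollary}

\begin{proof}
The hypothesis gives $\cc(G)=h$. A symmetric matrix with spectrum $\{0^{(n-q+1)},1,\dots,q-1\}$ is positive semidefinite of rank $q-1$. By Theorem~\ref{thm:psd}, it can lie in $\calS(G)$ only if $q\ge h+1$. The converse is Theorem~\ref{thm:chordal}.
\end{proof}

\begin{remark}
The hypothesis of Corollary~\ref{cor:sharp} holds for block graphs. It also holds for connected interval graphs, where $T$ can be taken to be a path. Indeed, choose an edge of $C_t$ that contains a vertex missing from the previous clique and a vertex, possibly the same, missing from the next one. This edge lies in no other maximal clique.

For an arbitrary connected chordal graph, our arguments place the optimal threshold between $\cc(G)+1$ and $h+1$. We have not been able to decide whether $\cc(G)+1$ distinct elements always suffice.
\end{remark}

\section{Block graphs}\label{sec:block}

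A \emph{block graph} is a connected graph in which every block is a clique, a bridge being a block of order two. Such a graph is chordal, and its blocks are its maximal cliques. Corollary~\ref{cor:sharp} therefore gives the following.

\begin{theorem}\label{thm:block}
Let $G$ be a block graph with $h\geq1$ blocks. Every partition of $|V(G)|$ into at least $h+1$ parts is a spectrally arbitrary multiplicity list for $G$. The number $h+1$ cannot be lowered for any such $G$.
\end{theorem}

All the lists in \cite[Theorem~4.8]{LOS} have at least $h+1$ parts, so that result is contained in Theorem~\ref{thm:block}.

The clique-path graph $KP(b_1,\dots,b_h)$ is obtained from cliques of orders $b_1,\dots,b_h\ge2$ by gluing consecutive ones at distinct cut vertices. The next corollary removes the restriction on the $b_i$ from \cite[Corollary~4.9]{LOS}.

\begin{corollary}\label{cor:KP}
A multiset of $1+\sum_{i=1}^h(b_i-1)$ real numbers is realizable for $KP(b_1,\dots,b_h)$ if and only if it has at least $h+1$ distinct elements.
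\end{corollary}

\begin{proof}
Label the vertices so that the blocks are intervals, consecutive ones sharing an endpoint. The endpoints form one chain of order $h+1$, and all other chains are single vertices. Now apply Theorem~\ref{thm:interval}.
\end{proof}

\begin{example}
The list $\{3,1,1,1,1\}$ is spectrally arbitrary for $KP(2,3,3,2)$. This answers the question in \cite[Example~4.10]{LOS}.
\end{example}

\begin{example}
Theorem~\ref{thm:block} does not solve the IEP-$G$ for all block graphs, since particular lists with fewer parts may still be spectrally arbitrary. Let $G$ be $K_4$ with a leaf attached at each vertex, so that $h=5$. Given $\lambda_1<\lambda_2<\lambda_3<\lambda_4$, the intermediate value theorem provides $d\in(\lambda_2,\lambda_3)$ and $c>0$ with
\[
c^2=(d-\lambda_1)(\lambda_3-d)=(d-\lambda_2)(\lambda_4-d).
\]
Choose $B\in\calS(K_4)$ with spectrum $\{(\lambda_1+\lambda_3-d)^{(2)},(\lambda_2+\lambda_4-d)^{(2)}\}$. Then
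\[
\begin{pmatrix}B&cI_4\\ cI_4&dI_4\end{pmatrix}\in\calS(G)
\]
has each $\lambda_i$ as a double eigenvalue. Hence $\{2,2,2,2\}$ is spectrally arbitrary for $G$.
\end{example}

\end{document}
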